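\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\congest}{\ensuremath{\mathsf{CONGEST}}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{Distributed Minimum Cut Approximation by Greedy Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit minimum cut approximation in the \congest\ model. For weighted graphs with $n$ nodes and diameter $D$, Ghaffari and Kuhn [DISC '13] gave an $O(\eps^{-1})$-approximation in $O(D)+\tilde O(n^{1/2+\eps})$ rounds and, by a different method, a $(2+\eps)$-approximation in $\tilde O((D+\sqrt n)/\eps^5)$ rounds.

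We derive both results, with slightly better running times, from one process and one inequality. The process samples edges repeatedly, puts each into the first of $k$ forests in which it closes no cycle, and keeps the smallest cut that any component has defined. The inequality says that the size of this cut, multiplied by a weighted count of the components, shrinks geometrically in expectation. One forest gives the first result, and $O(\eps^{-2}\log n)$ forests give the second. The proof needs no cut counting, sparsification theorem, tree packing theorem or recursion.
\end{abstract}

\section{Introduction}

The minimum cut of a network is its narrowest bottleneck, and it is natural to ask how fast the network can locate this bottleneck by itself. When links carry $O(\log n)$ bits per round, Das Sarma et al.~\cite{DS12} showed that even an approximate answer takes $\tilde\Omega(D+\sqrt n)$ rounds. Ghaffari and Kuhn~\cite{GK13} came close to this bound with two algorithms.

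Their first algorithm \cite[Theorem~4.1]{GK13} finds an $O(\eps^{-1})$-minimum cut with high probability\footnote{This phrase, abbreviated w.h.p., means with probability greater than $1-1/n$. We write $\log$ for $\log_2$.} in $O(D)+O(n^{1/2+\eps}\log^3 n\log\log n\log^* n)$ rounds. It combines a layered analysis of edge sampling, a randomized test for cut sizes, and a preliminary estimate of the edge connectivity. Their second algorithm \cite[Theorem~5.3]{GK13} finds a $(2+\eps)$-minimum cut in $O((D+\sqrt n\log^* n)\,\eps^{-5}\log^2 n\log\log n)$ rounds. It runs Matula's recursive contraction~\cite{Mat93} on a random sparsifier, and so it also relies on Karger's theorem that sampling approximately preserves all cuts simultaneously~\cite{Kar94}. Neither bound implies the other, because the first has no logarithmic factor on $D$.

\paragraph{Our Contribution:}
We give a short common proof of these two theorems. Its core is Claim~\ref{clm} in Section~\ref{sec:forests}, a one-step drift inequality for randomly grown forests that follows from linearity of expectation. Apart from a minimum spanning tree (MST) algorithm and its standard subroutines, the only outside tool is a Chernoff bound, applied once, to a single minimum cut.

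In Section~\ref{sec:one}, we use one forest to find an $O(\eps^{-1})$-minimum cut in $O(D+n^{1/2+\eps}\log^3 n\log^* n)$ rounds. We also recover the sampling statement behind the original algorithm \cite[Theorem~4.2]{GK13}. In Section~\ref{sec:many}, we use many forests to find a $(2+\eps)$-minimum cut in $O((D+\sqrt n\log^* n)\,\eps^{-4}\log^2 n)$ rounds. This second algorithm is a single run of the process, and it never estimates or guesses the edge connectivity. The lower bounds of~\cite{GK13} are a separate matter, and we do not treat them.

\subsection{Related Work}

Better approximation ratios are now known. Nanongkai and Su~\cite{NS14} obtain $1+\eps$ in $O((D+\sqrt n\log^* n)\,\eps^{-5}\log^3 n)$ rounds, and exact algorithms with $\tilde O(D+\sqrt n)$ rounds appear in~\cite{DEMN21,GZ22}. These works use Karger's sampling theorem, a tree packing theorem, and a routine for finding the best cut that crosses a given tree once or twice. All of their running times multiply $D$ by logarithmic factors.

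Our ingredients come from several places. Splitting edges greedily into forests is the sparse certificate construction of Nagamochi and Ibaraki~\cite{NI92}, which Thurimella~\cite{Thu97} implemented by repeated MST computations. Janson and Sorkin~\cite{JS22} study such forests under random edge arrivals in the complete graph, with the aim of finding the weights of successive MSTs. The factor $2$ arises from averaging degrees, as it does for Matula~\cite{Mat93}. Exponential potentials are familiar from the analysis of greedy packings~\cite{You95,TK00}.

With one forest, our process is essentially the random layering of~\cite{GK13}, which is a batched form of Karger's random contraction~\cite{Kar93}. In that case it is known that either a component defines a small cut or a minimum cut survives with fair probability; see~\cite{GK13} and the contraction lemma of Ghaffari and Nowicki~\cite{GN20}. The step that is new, to our knowledge, is to run this argument on many forests at once through a single potential. That step replaces both Matula's recursion and Karger's sampling theorem.

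\section{Preliminaries}

\paragraph{Notation and Definitions:}
Let $G=(V,E,w)$ be a connected undirected graph with $n\ge2$ nodes, hop diameter $D$, and weights in $\{1,\dots,n^{O(1)}\}$. For $\emptyset\ne C\subsetneq V$, the \emph{size} $w(C)$ of the cut defined by $C$ is the total weight of the edges leaving $C$. The smallest size is $\lambda$, and a cut of size at most $\alpha\lambda$ is \emph{$\alpha$-minimum}. We multiply all weights by $4$, so that $\lambda\ge4$; this only serves to keep our sampling probabilities at most $1$.

We regard an edge $e$ as $w(e)$ parallel \emph{unit edges}. Edges are ordered lexicographically by the identifiers of their endpoints, and parallel unit edges are consecutive in this order. All subgraphs and forests have node set $V$.

\paragraph{Communication Model and Problem Statement:}
We work in the synchronous \congest\ model~\cite{Pel00}. An edge carries $O(\log n)$ bits per round in each direction, whatever its weight. A cut $C$ has been \emph{found} once each node knows whether it lies in $C$, and a subgraph is \emph{given} if each node knows its incident edges in it. We first build a breadth-first search (BFS) tree in $O(D)$ rounds, and use it to tell all nodes $n$, the total edge weight $W$, and a $2$-approximation of $D$.

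\subsection{Black-Box Algorithms}

We use the deterministic MST algorithm of Garay, Kutten and Peleg~\cite{GKP98,KP98}, and also each of its two stages separately. The MST is taken with respect to auxiliary $O(\log n)$-bit edge \emph{lengths}, with ties broken by the edge order.
\begin{itemize}
\item[(B1)] The MST can be computed in $O(D+\sqrt n\log^* n)$ rounds~\cite{KP98}.
\item[(B2)] In $O(\sqrt n\log^* n)$ rounds, $V$ can be partitioned into $O(\sqrt n)$ subtrees of the MST, called \emph{fragments}, each of diameter $O(\sqrt n)$ (\cite{KP98}; see also \cite[Theorem~4.3]{Elk20}).
\item[(B3)] Suppose that the edges of an auxiliary graph on at most $N$ vertices, with $O(\log n)$-bit names, are scattered among the nodes. By pipelining on the BFS tree, all nodes can learn a spanning forest of this graph in $O(D+N)$ rounds. In the same time, they can learn $N$ global sums of $O(\log n)$-bit numbers~\cite{GKP98,Pel00}.
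\end{itemize}

\section{Edge Sampling and the Greedy Forest Technique}\label{sec:forests}

This section is purely probabilistic. Algorithm~\ref{alg} takes integers $k,T\ge1$, a number $\delta\in(0,1]$, and an initial bound $U_0\ge4$. Throughout, $\theta=1+\delta$. A unit edge may be sampled in several steps, and may thus enter several forests.

\begin{algorithm}[H]
\caption{Greedy forests}\label{alg}
\begin{algorithmic}[1]
\State Start with $k$ edgeless forests $F_1,\dots,F_k$.
\For{step $s=1,\dots,T$}
\State Go through the unit edges in order, sampling each independently with probability $p=2\theta/U_{s-1}$.
\State Put each sampled edge into the first forest in which it closes no cycle, if there is one.
\State Let $U_s$ be the minimum of $U_{s-1}$ and all $w(C)$, where $C\ne V$ is a component of some $F_j$.
\EndFor
\end{algorithmic}
\end{algorithm}

The analysis compares two rates. Large cuts around the components make the forests merge quickly. However, the forests cannot all become connected until a minimum cut has supplied $k$ edges, and it supplies only about $2\theta\lambda/U_{s-1}$ edges in step $s$.

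\begin{theorem}\label{thm:forests}
For every $L$ with $4\le L\le U_0$,
\[
\Pr[U_T\ge L]\;\le\;\Pr\big[\Bin(\lambda T,\,2\theta/L)\ge k\big]\;+\;\frac{nU_0}{\delta L}\,\theta^{\,k-T}.
\]
\end{theorem}

\begin{proof}
Let $N_j$ be the current number of components of $F_j$, and define
\[
\Phi=\sum_{j=1}^k\theta^{-j}(N_j-1).
\]
Write $\Phi_s$ for its value after step $s$. Then $\Phi_0\le n/\delta$, and inserting an edge into $F_j$ lowers $\Phi$ by $\theta^{-j}$.

\begin{claim}\label{clm}
Conditioned on the first $s-1$ steps, $\E[U_s\Phi_s]\le U_{s-1}\Phi_{s-1}/\theta$.
\end{claim}

To prove the claim, let $g_e$ be the amount by which $\Phi$ would drop if the unit edge $e$ were sampled at its turn in step $s$. This amount is determined before the coin of $e$ is tossed, so
\[
\Phi_{s-1}-\E[\Phi_s]=p\cdot\E\Big[\sum_e g_e\Big].
\]
Let $I_e$ be the set of $j$ such that the endpoints of $e$ lie in different components of $F_j$ at the \emph{end} of the step. Suppose that $I_e$ is nonempty, with least element $i$. Components only merge, so at its turn $e$ would have fitted into $F_i$, if not into an earlier forest. Hence
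\[
g_e\;\ge\;\theta^{-i}\;=\;\frac{\delta}{\theta}\sum_{j=i}^{\infty}\theta^{-j}\;\ge\;\frac{\delta}{\theta}\sum_{j\in I_e}\theta^{-j}.
\]
The resulting bound on $g_e$ is trivial when $I_e$ is empty. At the end of the step, each component $C\neq V$ has $w(C)\ge U_s$. So for each $j$, at least $U_s(N_j-1)/2$ unit edges $e$ have $j\in I_e$. Summing over $e$ gives
\begin{equation}\label{eq:drift}
\Phi_{s-1}\;\ge\;\E\Big[\Big(1+\frac{p\,\delta\,U_s}{2\theta}\Big)\Phi_s\Big].
\end{equation}
So far the value of $p$ has played no role. For $p=2\theta/U_{s-1}$, the factor in parentheses is $1+\delta U_s/U_{s-1}$. This is at least $\theta U_s/U_{s-1}$ because $U_s\le U_{s-1}$, and the claim follows.

Iterating the claim gives $\E[U_T\Phi_T]\le\theta^{-T}U_0\,n/\delta$. Now fix a minimum cut. Realize each coin by an independent uniform number in $[0,1]$, the edge being sampled if its number is below $p$. Among the $\lambda T$ numbers drawn for the unit edges of the cut, let $J$ count those below $2\theta/L$. Thus $J\sim\Bin(\lambda T,2\theta/L)$.

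Suppose that $U_T\ge L$ and $J<k$. Then $p\le2\theta/L$ in every step, so fewer than $k$ samples crossed the cut. Some forest therefore has no edge across the cut and is disconnected, which gives $U_T\Phi_T\ge L\theta^{-k}$. By Markov's inequality, this has probability at most $\frac{nU_0}{\delta L}\theta^{k-T}$. Adding $\Pr[J\ge k]$ proves the theorem.
\end{proof}

\section{Min-Cut Approximation with One Forest}\label{sec:one}

We describe the algorithm in Subsection~\ref{sec:outline}, show how to evaluate its candidate cuts in Subsection~\ref{sec:measure}, and prove the following theorem in Subsection~\ref{sec:combine}.

\begin{theorem}\label{thm:one}
For every $\eps\in(0,1)$, an $(80/\eps)$-minimum cut can be found w.h.p.\ in $O(D+n^{1/2+\eps}\log^3 n\log^* n)$ rounds.
\end{theorem}

\subsection{Algorithm Outline}\label{sec:outline}

To pay for the diameter only once, we guess the target size and draw all samples in advance.

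\medskip
\noindent\fbox{\parbox{0.975\textwidth}{\textbf{A Trial with Guess $L$:} Let $T=\lceil2\log n\rceil+2$. Draw $T$ independent samples, each containing every unit edge independently with probability $4/L$. For $s=1,\dots,T$, let $H_s$ be the union of the first $s$ samples. The trial \emph{succeeds} if some $H_s$ has a component $C\ne V$ with $w(C)<L$.}}

\begin{lemma}\label{lem:trial}
If $L\ge40\lambda/\eps$, a trial succeeds with probability at least $n^{-\eps}/2$.
\end{lemma}

\begin{proof}
Run Algorithm~\ref{alg} with $k=\delta=1$ and $U_0=L$. Until it sees a cut of size below $L$, it samples with probability $4/L$, and $F_1$ has the same components as the union of the samples. So the success probability of the trial is $\Pr[U_T<L]$. By Theorem~\ref{thm:forests}, this is at least
\[
(1-4/L)^{\lambda T}-n2^{1-T}\;\ge\;4^{-\eps T/10}-\frac1{2n}\;\ge\;n^{-\eps}-\frac1{2n}\;\ge\;\frac{n^{-\eps}}2 .
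\]
Here we used $1-x\ge4^{-x}$ for $x\in[0,1/2]$, and $T\le5\log n$.
\end{proof}

\noindent\textbf{Remark:} Inequality~\eqref{eq:drift} also proves \cite[Theorem~4.2]{GK13} for its original experiment, which the proof of Theorem~\ref{thm:one} does not need. There, each unit edge is kept with probability $\rho=\eps\log n/(2\lambda)\le1$ and placed in one of $20\log n$ layers uniformly at random. Treat the first $T=10\log n$ layers as steps, with $k=\delta=1$ and $U_0=L=160\lambda/\eps$. Given the earlier layers, each edge outside them lies in the next layer independently, with a common probability $p\ge\rho/(20\log n)=4/L$. By~\eqref{eq:drift}, $\E[\Phi_s\mathbf 1_{U_s=L}]$ at least halves in each step. So the probability that $U_T=L$ and $F_1$ is still disconnected is at most $n2^{-T}=n^{-9}$. A fixed minimum cut avoids these layers, leaving $F_1$ disconnected, with probability $(1-\rho/2)^\lambda\ge n^{-\eps/2}$. Hence some component defines a cut of size below $160\lambda/\eps$ with probability at least $n^{-\eps/2}-n^{-9}\ge n^{-\eps}/2$.

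\subsection{Measuring Cuts}\label{sec:measure}

The cuts defined by components can be measured exactly, by a routine use of MST fragments (compare~\cite{Thu97,NS14}).

\begin{lemma}\label{lem:measure}
Given $q\le n^{O(1)}$ subgraphs $H_1,\dots,H_q$ of $G$, consider the cuts defined by their components $C\ne V$. If there are any, the smallest one and its size can be found in $O(D+q\sqrt n\log^* n)$ rounds.
\end{lemma}

\begin{proof}
For each $i$ in turn, run (B2) with length $0$ on $H_i$ and length $1$ elsewhere. The MST edges of length $0$ form a spanning forest of $H_i$. Deleting the edges of length $1$ breaks the fragments into \emph{pieces}, which are trees in $H_i$ of diameter $O(\sqrt n)$. Call a piece \emph{open} if an edge of $H_i$ leaves it; any other piece is a whole component. An open piece is incident to an MST edge between two fragments, so there are $O(\sqrt n)$ open pieces. In $O(\sqrt n)$ rounds, each piece learns its name, consisting of $i$ and its smallest identifier, and whether it is open.

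The open pieces of all the subgraphs, joined by the edges of their own subgraphs, form one auxiliary graph on $O(q\sqrt n)$ vertices. After one application of (B3), every node knows a name for its component in every $H_i$. Neighbors exchange these names in $O(q)$ rounds. Each node then knows, for each $i$, the weight of its edges that leave its component.

A component that is a single piece adds up these weights along its own tree, which takes $O(q\sqrt n)$ rounds over all $i$. The other $O(q\sqrt n)$ components do so by a second application of (B3). Finally, the smallest positive total and the name of its component are selected and broadcast over the BFS tree.
\end{proof}

\subsection{Combining the Parts}\label{sec:combine}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
For every power of two $L\in[4,W]$, perform $\lceil4n^\eps\ln n\rceil$ independent trials. Together with the edgeless subgraph, which guarantees some output, this gives $q=O(n^\eps\log^3 n)$ subgraphs. One endpoint of each edge makes all random choices for that edge and reports the outcome in $O(q)$ rounds. A single application of Lemma~\ref{lem:measure} then finds the smallest candidate cut within the stated time.

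If $W\le80\lambda/\eps$, every cut is good enough. Otherwise some guess satisfies $40\lambda/\eps\le L<80\lambda/\eps$. By Lemma~\ref{lem:trial}, all trials with this guess fail with probability at most $e^{-2\ln n}=n^{-2}$.
\end{proof}

\section{Min-Cut Approximation with Many Forests}\label{sec:many}

With more forests, both terms in Theorem~\ref{thm:forests} become small as soon as $L$ is slightly above $2\lambda$. We can then run Algorithm~\ref{alg} once, exactly as written.

\begin{theorem}\label{thm:many}
For every $\eps\in(0,1]$, a $(2+\eps)$-minimum cut can be found w.h.p.\ in $O((D+\sqrt n\log^* n)\,\eps^{-4}\log^2 n)$ rounds.
\end{theorem}

\begin{proof}
We may assume $\eps\ge1/n$, since otherwise there is time to collect the whole graph at one node. For a sufficiently large constant $c$, set
\[
\delta=\eps/8,\qquad k=\lceil c\,\delta^{-2}\log n\rceil,\qquad T=\lfloor\theta k\rfloor .
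\]
Let $U_0$ be the size of the cut around the root of the BFS tree. Run Algorithm~\ref{alg}, always remembering a cut of size $U_s$, and output the last one.

\emph{Approximation.} Let $L=2\theta^3\lambda\le(2+\eps)\lambda$. If $U_0<L$, we are done. Otherwise we apply Theorem~\ref{thm:forests}. The binomial variable has mean $T/\theta^2\le k/\theta$. By the Chernoff bound, it reaches $k$ with probability at most $e^{-\delta^2k/(3\theta)}\le n^{-c/6}$. For the second term, $T-k\ge\delta k-1$ and $2^\delta\le\theta\le2$ give
\[
\theta^{k-T}\le2\cdot2^{-\delta^2k}\le2n^{-c},
\]
while $nU_0/(\delta L)\le n^{O(1)}$. Hence $U_T<L$ w.h.p.

\emph{Implementation.} At the start of a step, one endpoint of each edge $e$ draws the number $\Bin(w(e),p)$ of its sampled unit edges and sends it to the other endpoint. We then extend $F_1,\dots,F_k$ one after another. To extend $F_j$, give length $0$ to the edges of $F_j$, length $1$ to the other edges that still have an unplaced sampled unit edge, and length $2$ to the rest. Compute the MST by (B1).

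On these lengths, Kruskal's rule first takes all of $F_j$. It then scans, in order, the samples rejected by $F_1,\dots,F_{j-1}$, and accepts each one that closes no cycle. So the MST edges of length $1$ are exactly those that Algorithm~\ref{alg} adds to $F_j$ in this step. We place one sampled unit edge of each into $F_j$.

Once all forests are extended, Lemma~\ref{lem:measure} with $q=k$ yields $U_s$. A step thus takes $O(k(D+\sqrt n\log^* n))$ rounds, and $kT=O(\eps^{-4}\log^2 n)$.
\end{proof}

\end{document}
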